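\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Bands and gaps in the random displacement model]
{Spectral bands and gaps for the one-dimensional random displacement model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one-dimensional Schr\"odinger operators whose potential is a
random string of blocks with a common discriminant. The main example is
the random displacement model. For two blocks, and for a connected family
of blocks, we show that the almost sure spectrum is the union of the
spectra of the configurations of period one and two. This proves a
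conjecture of Nichols and Stolz. We also show that three displacements can
produce infinitely many gaps. The proofs use invariant cones and a
two-sided bracketing by decoupled $2\times2$ matrices.
\end{abstract}

\maketitle

\section{Introduction and main results}

The random displacement model describes an electron in a crystal whose
atoms are shifted at random inside their cells. Its spectrum is almost
surely a fixed set, the closure of the union of the spectra of all
periodic configurations \cite{KM82}. For the Anderson model the constant
configurations suffice, and the spectrum is explicit \cite{KS80}. In the
displacement model the potential is not monotone in the random parameters,
and the problem is to decide which periodic configurations are needed. The
closest results are the following.

(1) Baker, Loss and Stolz \cite{BLS08}, \cite{BLS09} treated the continuous
model with a reflection symmetric single-site potential. They proved that
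the bottom of the spectrum is attained by a configuration of period two.
This is a step in the proof of localization in \cite{KLNS12}.

(2) Nichols and Stolz \cite{NS11} found the two outer edges of the spectrum
for the discrete model. They also studied the Bernoulli displacement model
on $\Z$, in which each cell has two sites and one of them, chosen at
random, carries the potential $\lambda$. They found the central gap and
determined the spectrum for $|\lambda|\le2$. For $|\lambda|>2$ they
conjectured that the spectrum is the union of two periodic spectra and
consists of six bands.

(3) For the Anderson model with a background of period two the spectrum was
computed in \cite{DFG22}, \cite{W22}. The second paper uses the invariant
cones of Avila, Bochi and Yoccoz \cite{ABY10}, as we do.

\medskip

We prove the conjecture from (2). In fact we determine the whole spectrum
for any two displacements, any cell length and any single-site potential,
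on $\Z$ and on $\R$. We do the same for an interval of displacements. Then
we show that no such description exists for three displacements: already
for a one-site potential there may be infinitely many gaps.

\subsection{Operators with random blocks.}
Let $S$ be a compact metric space. To each $s\in S$ we assign a real
potential $q^s$ on one cell, called a \emph{block}. A \emph{configuration}
is a sequence $\omega=(\omega_j)\in S^\Z$. We treat two cases.

1) \emph{Discrete case.} The cell is $\{1,\ldots,p\}$, the map
$s\mapsto q^s\in\R^p$ is continuous, and $H_\omega$ acts on $\ell^2(\Z)$ by
\begin{equation}\label{Hd}
(H_\omega u)(n)=-u(n+1)-u(n-1)+V_\omega(n)u(n),
\end{equation}
where $V_\omega(pj+n)=q^{\omega_j}(n)$ for $j\in\Z$ and $1\le n\le p$.

2) \emph{Continuous case.} The cell is $[0,1)$, the blocks are uniformly
bounded, the map $s\mapsto q^s\in L^1(0,1)$ is continuous, and
$H_\omega=-d^2/dx^2+V_\omega$ acts on $L^2(\R)$. Here
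$V_\omega(j+x)=q^{\omega_j}(x)$ for $j\in\Z$ and $0\le x<1$.

Let $M_s(E)\in SL(2,\R)$ be the transfer matrix of the block $q^s$ at the
energy $E\in\R$. In the discrete case
\begin{equation}\label{T}
M_s(E)=T(q^s(p))\cdots T(q^s(1)),\qquad
T(v)=\begin{pmatrix}v-E&-1\\1&0\end{pmatrix}.
\end{equation}
In the continuous case $M_s(E)$ maps $(u(0),u'(0))$ to $(u(1),u'(1))$. We
say that the blocks are \emph{isospectral} if the discriminant
\begin{equation}\label{iso}
D(E)=\Tr M_s(E)\quad\text{does not depend on } s\in S.
\end{equation}
In the \emph{displacement model} the blocks are the translates
$q^s=q(\cdot-s)$ of one potential $q$, all supported in the cell. Their
transfer matrices are conjugate, so \eqref{iso} holds. It also holds for an
arbitrary block and its mirror image.

\subsection{The almost sure spectrum.}
Let the $\omega_j$ be independent with a common distribution whose support
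is $S$. Almost every $\omega$ has a dense orbit under the shift. For such
$\omega$ every $H_{\omega'}$ is a strong resolvent limit of translates of
$H_\omega$. Hence there is a closed set $\Sigma$ such that
\begin{equation}\label{Sig}
\sigma(H_\omega)=\Sigma\ \ \text{for almost all }\omega,\qquad
\sigma(H_\omega)\subset\Sigma\ \ \text{for all }\omega.
\end{equation}
A \emph{gap} is a bounded component of $\R\setminus\Sigma$.

Denote by $H_{ss'}$ the periodic operator with the configuration
$(\ldots,s,s',s,s',\ldots)$. By Floquet theory
\begin{equation}\label{Z}
\sigma(H_{ss'})=\{E:|Z_{ss'}(E)|\le2\},\qquad
Z_{ss'}(E)=\Tr M_s(E)M_{s'}(E).
\end{equation}
In particular $Z_{ss}=D^2-2$ and $\sigma(H_{ss})=\{E:|D(E)|\le2\}$.

\subsection{Bands and gaps.}
Our first theorem says that the period two is enough.

\begin{theorem}\label{T1}
Let the blocks be isospectral. Suppose that $S$ consists of two points, or
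that $S$ is connected. Then, in the discrete and in the continuous case,
\begin{equation}\label{main}
\Sigma=\bigcup_{s,s'\in S}\sigma(H_{ss'}).
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} 1) No sign or symmetry of the blocks is assumed.

2) For $S=\{0,1\}$ we get $\Sigma=\sigma(H_{00})\cup\sigma(H_{01})$. In the
discrete case this is a union of at most $3p$ intervals.

3) For the continuous displacement model, \eqref{main} gives explicit
inequalities for the positive part of the spectrum (see
Subsection~\ref{Ex}). If the displacements fill an interval of length
$\delta$, then $[\pi^2/4\delta^2,\infty)\subset\Sigma$ for every $q$.

\medskip

Next we apply Theorem \ref{T1} to the model of Nichols and Stolz.

\begin{theorem}\label{T2}
Let $p=2$, $q^0=(\lambda,0)$, $q^1=(0,\lambda)$ and $m=|\lambda|/2>0$. Then
\[
\Sigma=\sigma(H_{00})\cup\sigma(H_{01})
=\{E:|E-\lambda/2|\in I_1\cup I_2\cup I_3\},
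\]
where
\begin{gather*}
I_1=\big[\sqrt{m^2+1}-1,\ \sqrt{(m-1)^2+1}\,\big],\qquad
I_2=\big[m,\ \sqrt{m^2+4}\,\big],\\
I_3=\big[\sqrt{(m+1)^2+1},\ \sqrt{m^2+1}+1\big].
\end{gather*}
Thus $\Sigma$ has exactly six bands if $|\lambda|>2$, and exactly two if
$|\lambda|\le2$.
\end{theorem}

Now we show that the condition on $S$ in Theorem \ref{T1} cannot be dropped.

\begin{theorem}\label{T3}
Consider the discrete displacement model with $p\ge4$ and $S=\{1,2,4\}$,
where the block $q^s$ equals $\lambda$ at the site $s$ and $0$ elsewhere.
There is $\lambda_0=\lambda_0(p)$ such that $\Sigma$ has infinitely many
gaps for all $|\lambda|\ge\lambda_0$.
\end{theorem}

\noindent\textbf{Remark.} 1) Here $\Sigma$ is not the union of any finite
family of periodic spectra.

2) For $\lambda>0$ the gaps that we construct accumulate at a point
$-2\cos\frac{\pi}{p+2}+O(1/\lambda)$.

3) We do not classify all sets $S$ for which the number of gaps is finite.
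In particular, the case $p=3$, $S=\{1,2,3\}$ is left open.

\section{Proof of the main results}

\subsection{Invariant cones.}
We use the theorem of Shnol (see \cite{CFKS87}, \cite{DF22}).
\emph{Let $H$ be a Schr\"odinger operator on $\Z$ or $\R$ with a bounded
real potential. Then $\sigma(H)$ is the closure of the set of $E\in\R$ for
which $Hu=Eu$ has a non-zero polynomially bounded solution.}

Let $\PP$ be the real projective line. An \emph{invariant cone} for a
compact set $\mathcal M\subset SL(2,\R)$ is a non-empty finite union $\cC$
of open arcs with disjoint closures such that
\[
\overline{\cC}\ne\PP,\qquad M\,\overline{\cC}\subset\cC\quad
\text{for all } M\in\mathcal M.
\]
The following lemma is the easy half of the cone criterion of \cite{ABY10}.
We include the proof, since we need it for infinite sets $\mathcal M$.

\begin{lemma}\label{L1}
Let $\mathcal M$ have an invariant cone, and let $x_j=M_jx_{j-1}$,
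$j\in\Z$, where $M_j\in\mathcal M$ and $0\ne x_0\in\R^2$. Then $\|x_j\|$
grows exponentially as $j\to+\infty$ or as $j\to-\infty$.
\end{lemma}

\noindent\textbf{Proof.} Identify each arc of $\cC$ projectively with
$(-1,1)$ and give it the metric $|d\xi|/(1-\xi^2)$. The compact set
$\mathcal K=\bigcup_{M\in\mathcal M}M\,\overline{\cC}$ meets each arc inside
$(-\rho,\rho)$ for some $\rho<1$. The corresponding metric of
$(-\rho,\rho)$ is $\rho|d\xi|/(\rho^2-\xi^2)$, which is at least
$\rho^{-1}|d\xi|/(1-\xi^2)$. Hence every $M\in\mathcal M$ contracts the
metric of $\cC$ by a factor at most $\rho$.

On $\mathcal K$ this metric is comparable with the angular one. In the
angular metric the derivative of $M\in SL(2,\R)$ at the direction of $x$
equals $\|x\|^2/\|Mx\|^2$. So if the direction of $x_0$ lies in
$\overline{\cC}$, then $\|x_1\|^2/\|x_j\|^2\le C\rho^{j}$ for $j\ge1$.
Otherwise we apply the same argument to $\PP\setminus\overline{\cC}$, which
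is an invariant cone for the inverse matrices. \qed

\medskip

Let $A\in SL(2,\R)$ and $|\Tr A|>2$. Denote by $u_A$ and $v_A$ its
expanding and contracting eigenvectors, and also their directions. On the
affine line $\PP\setminus\{v_A\}$ the map $A$ is a homothety with centre
$u_A$ and ratio in $(0,1)$. Therefore, for every open arc $\cC$,
\begin{equation}\label{arc}
u_A\in\cC,\quad v_A\notin\overline{\cC}\qquad\Longrightarrow\qquad
A\,\overline{\cC}\subset\cC .
\end{equation}

The next lemma can also be extracted from the general study of pairs of
matrices in \cite{GM91}, \cite{ABY10}. For equal traces there is a short
direct proof.

\begin{lemma}\label{L2}
Let $A,B\in SL(2,\R)$, $\Tr A=\Tr B=t$, $|t|>2$ and $z=\Tr AB$.

i) If $z>2$, then $u_A$ and $u_B$ lie in the same component of
$\PP\setminus\{v_A,v_B\}$.

ii) If $|z|>2$, then $\{A,B\}$ has an invariant cone.
\end{lemma}

\noindent\textbf{Proof.} Changing the signs of both matrices, we may assume
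that $t=e+e^{-1}$ with some $e>1$.

i) Let $[x,y]=\det(x,y)$. We have $A=e^{-1}I+(e-e^{-1})P_A$, where
$P_Ax=u_A[x,v_A]/[u_A,v_A]$, and similarly for $B$. This gives
\[
z-2=(t^2-4)\Tr P_AP_B
=(t^2-4)\,\frac{[u_A,v_B]\,[u_B,v_A]}{[u_A,v_A]\,[u_B,v_B]}\,.
\]
Thus $z>2$ means $f(u_A)f(u_B)>0$, where $f(x)=[x,v_A][x,v_B]$. The form
$f$ vanishes exactly at $v_A$ and $v_B$. If these directions differ, then
$f$ has opposite signs on the two arcs between them. This proves i).

ii) If $z>2$, then by i) some open arc contains $u_A,u_B$ and its closure
avoids $v_A,v_B$. It is an invariant cone by \eqref{arc}.

Let $z<-2$. The matrix $A-B$ has trace $0$ and determinant $2-t^2+z<0$. So
in a suitable real basis $A-B=\diag(g,-g)$ with $g\ne0$. Let $a,d$ be the
diagonal entries of $A$ in this basis. The identity $\det A=\det B$ gives
$g=a-d$. Hence
\[
A=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
B=\begin{pmatrix}d&b\\c&a\end{pmatrix},\qquad z=2ad+2bc=4ad-2 .
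\]
Therefore $ad<0$ and $c\neq0$. Rescaling the basis we make $c=1$.
Exchanging $A$ and $B$ if necessary, we have $d<0$ and $a=t-d>2$. In the
coordinate $\xi=x_1/x_2$ the matrices act by
\[
A(\xi)=a-\frac1{\xi+d},\qquad B(\xi)=d-\frac1{\xi+a}.
\]
Fix $a'>a+1/|d|$ and put $\cC=(d-1,0)\cup(a-1,a')$. On $\overline{\cC}$ we
have $\xi+a\ge t-1>1$, so $B(\xi)\in(d-1,d)$. On $[a-1,a']$ we have
$\xi+d\ge t-1>1$, so $A(\xi)\in(a-1,a)$. On $[d-1,0]$ we have $\xi+d\le d$,
so $A(\xi)\in(a,a+1/|d|\,]$. Thus $\cC$ is an invariant cone. \qed

\subsection{Configurations of period two.}\mbox{}

\noindent\textbf{Proof of Theorem \ref{T1}.} Denote the right-hand side of
\eqref{main} by $\Sigma_2$. It lies in $\Sigma$ by \eqref{Sig}. It is
closed by \eqref{Z} and the compactness of $S$. Fix $E\notin\Sigma_2$. Then
$|D(E)|>2$ and $|Z_{ss'}(E)|>2$ for all $s,s'$. We claim that
$\mathcal M=\{M_s(E):s\in S\}$ has an invariant cone.

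If $S$ has two points, this is Lemma \ref{L2}\,ii). Let $S$ be connected.
The function $Z_{ss'}(E)$ is continuous on $S\times S$, avoids $[-2,2]$ and
equals $D(E)^2-2>2$ on the diagonal. Hence it exceeds $2$ everywhere. By
Lemma \ref{L2}\,i) the compact sets
$U=\{u_M:M\in\mathcal M\}$ and $V=\{v_M:M\in\mathcal M\}$ are disjoint.
Since $U$ is connected, it is a closed arc or a point. Take an open arc
containing $U$ whose closure avoids $V$. By \eqref{arc} it is an invariant
cone.

By Lemma \ref{L1}, for every $\omega$ and every non-zero solution of
$H_\omega u=Eu$, the Cauchy data of $u$ at the ends of the cells grow
exponentially in at least one direction. Hence $u$ is not polynomially
bounded. (In the continuous case a polynomial bound for $u$ would give one
for $u''$, and then for $u'$.) Since $\Sigma_2$ is closed, Shnol's theorem
yields $\sigma(H_\omega)\subset\Sigma_2$. \qed

\medskip

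\noindent\textbf{Proof of Theorem \ref{T2}.} Put $x=\lambda-E$ and $y=-E$.
From \eqref{T} we get
\[
D=xy-2=(E-\lambda/2)^2-m^2-2 .
\]
Using $T(\lambda)^2=xT(\lambda)-I$, $T(0)^2=yT(0)-I$ and
$x^2+y^2=\lambda^2+2xy$, we obtain
\[
Z_{01}=\Tr T(\lambda)^2T(0)^2=xyD-x^2-y^2+2=D^2-\lambda^2-2 .
\]
By Theorem \ref{T1} and \eqref{Z}, we have $E\in\Sigma$ if and only if
\[
|D|\le2\qquad\text{or}\qquad 2m\le|D|\le2\sqrt{m^2+1}.
\]
As $|E-\lambda/2|=\sqrt{D+m^2+2}$, the three intervals for $D$ correspond
to $I_1,I_2,I_3$. They are disjoint for $m>1$, and their union is an
interval for $m\le1$. Finally, $0\notin I_1\cup I_2\cup I_3$. \qed

\subsection{Reduction to resonant links.}
We turn to Theorem \ref{T3}. Multiplication by $(-1)^n$ transforms
$H_\omega$ with coupling $\lambda$ into $-H_\omega$ with coupling
$-\lambda$. So we assume that $\lambda$ is positive and large. Below all
constants depend only on $p$.

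The potential is supported at the points $n_j=pj+\omega_j$. We call the
pair $(j,j+1)$ a \emph{link} of type $\omega_j\to\omega_{j+1}$ and of length
$d_j=n_{j+1}-n_j$. With $N=p+2\ge6$ the lengths are
\begin{equation}\label{tab}
\begin{array}{c|ccccccc}
\text{type}&1\to4&2\to4&1\to2&s\to s&2\to1&4\to2&4\to1\\ \hline
\text{length}&N+1&N&N-1&N-2&N-3&N-4&N-5
\end{array}
\end{equation}
The links of type $2\to4$ are called \emph{resonant}. Two resonant links
have no common end. Let $\kappa=\pi/N$. We consider the energies
\begin{equation}\label{win}
E=-2\cos k,\qquad k=\kappa-\frac{\varepsilon}{N},\qquad
\varepsilon_0\le\varepsilon\le4\varepsilon_0,\qquad
\varepsilon_0=\frac{\sin\kappa}{\lambda},
\end{equation}
and put
\[
\Lambda=\frac{\lambda}{\sin k}=\frac1{\varepsilon_0}+O(1),\qquad
c_d=\cot kd,\qquad h_d=\frac1{\sin kd}.
\]
For the lengths $d\ne N$ in \eqref{tab}, the numbers $c_d,h_d$ are bounded
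and differ by $O(1/\lambda)$ from their values at $k=\kappa$. For $d=N$ we
have
\begin{equation}\label{res}
h_N=\frac1{\sin\varepsilon},\qquad c_N-h_N=-\cot\frac\varepsilon2,\qquad
c_N+h_N=\tan\frac\varepsilon2 .
\end{equation}

Recall that a bounded block operator with an invertible diagonal block is
invertible if and only if the Schur complement of this block is. We apply
this fact twice.

First, we eliminate the sites other than the $n_j$. This is possible since
$\sin kd_j\ne0$. The free solution with the values $y_j,y_{j+1}$ at
$n_j,n_{j+1}$ is
\[
u(n_j+n)=h_{d_j}\big(y_j\sin k(d_j-n)+y_{j+1}\sin kn\big),\qquad
0\le n\le d_j .
\]
Substituting it in \eqref{Hd}, we see that the Schur complement of
$H_\omega-E$ is $(\sin k)J$, where $J$ is the Jacobi matrix with the
quadratic form
\begin{equation}\label{J}
\sum_j\Lambda y_j^2+\sum_j b_{d_j}(y_j,y_{j+1}),\qquad
b_d(y,y')=c_d(y^2+y'^2)-2h_dyy'.
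\end{equation}
All operators are real, so we work with real sequences.

Second, suppose that $\omega$ has infinitely many resonant links in both
directions. This holds almost surely. We eliminate all indices $j$ that are
not ends of resonant links. The corresponding block of $J$ is at least
$\Lambda-O(1)$, so it is invertible.

Between two consecutive resonant links the configuration is a \emph{word}
$w=(w_0,\ldots,w_m)$ with $m\ge1$, $w_0=4$, $w_m=2$ and no link $2\to4$.
Let $d(i)$ be the length of its $i$-th link $w_{i-1}\to w_i$. Define
\[
F_d(\xi)=c_d-\frac{h_d^2}{\Lambda+c_d+\xi},\qquad d\ne N .
\]
Fix a constant $K$ with $|c_d|\le K-1$ for $d\ne N$. Each $F_d$ maps
$X=[-K,K]$ into itself, and $F_d=c_d+O(1/\lambda)$, $F_d'=O(\lambda^{-2})$
on $X$. Put
\[
\xi_{m-1}=c_{d(m)},\qquad \xi_{i-1}=F_{d(i)}(\xi_i),\quad 1\le i\le m-1 .
\]
Eliminating $y_{m-1},\ldots,y_1$ one at a time, we find that the word
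contributes the form $r_wy_0^2-2\tau_wy_0y_m+l_wy_m^2$, where
\begin{equation}\label{rt}
r_w=\xi_0,\qquad
\tau_w=h_{d(m)}\prod_{i=1}^{m-1}\frac{h_{d(i)}}{\Lambda+c_{d(i)}+\xi_i}.
\end{equation}
Elimination in the opposite order gives
\begin{equation}\label{l}
l_w=F_{d(m)}\circ\cdots\circ F_{d(2)}(c_{d(1)}).
\end{equation}

Let $r_*\in X$ be the fixed point of $F_p$, and define
\begin{equation}\label{star}
l_*=F_{p+1}(r_*),\quad \gamma=F_p'(r_*),\quad R_w=r_w-r_*,\quad
L_w=l_w-l_* .
\end{equation}
Here $r_*$ corresponds to the right tail $4,4,4,\ldots$ and $l_*$ to the
left tail $\ldots,1,1,2$. The number $\gamma$ is of exact order
$\lambda^{-2}$. The main estimate is the following.

\begin{lemma}\label{L3}
There are constants $C\ge1$ and $0<\theta<1$ with the following property.
For all large $\lambda$ and every word $w$ there are integers
$\mu_w,\nu_w\ge0$, depending only on $w$, such that for all $k$ in
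\eqref{win}
\begin{equation}\label{RL}
C^{-1}\le\frac{R_w}{\gamma^{\mu_w}}\le C,\qquad
C^{-1}\le\frac{L_w}{\gamma^{\nu_w}}\le C,\qquad
\tau_w^2\le\theta^2R_wL_w .
\end{equation}
For the word consisting of $n+1$ letters $4$, then $n+1$ letters $1$, and
then the letter $2$, we have $\mu_w=n$ and $\nu_w=n+1$.
\end{lemma}

\noindent\textbf{Proof.} For $\xi\in X$ the iterates satisfy
$|F_p^i(\xi)-r_*|\le2K\cdot2^{-i}$. Hence
\[
\Lambda+c_p+F_p^i(\xi)=(\Lambda+c_p+r_*)\big(1+O(2^{-i}/\lambda)\big).
\]
We also have the identity
\begin{equation}\label{diff}
F_d(\xi)-F_d(\xi')=
\frac{h_d^2\,(\xi-\xi')}{(\Lambda+c_d+\xi)(\Lambda+c_d+\xi')}.
\end{equation}
Together they give, uniformly in $n\ge0$ and $\xi\in X$,
\begin{equation}\label{it}
\begin{aligned}
F_p^n(\xi)-r_*&=\gamma^n(\xi-r_*)\big(1+O(1/\lambda)\big),\\
\prod_{i=0}^{n-1}\frac{h_p^2}{(\Lambda+c_p+F_p^i(\xi))^2}
&=\gamma^n\big(1+O(1/\lambda)\big).
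\end{aligned}
\end{equation}

We mark two links of $w$. Let $\alpha$ be the number of the first link that
is not of type $4\to4$. Its type is $4\to2$ or $4\to1$. If the last link is
not of type $1\to2$, put $\beta=m$; this link has type $2\to2$ or $4\to2$.
Otherwise let $\beta<m$ be the number of the last link before it that is
not of type $1\to1$; this link has type $2\to1$ or $4\to1$. In all cases
$\alpha\le\beta$. Put $\mu_w=\alpha-1$, $\nu_w=m-\beta$ and
\[
g=1\quad\text{if }\beta=m,\qquad
g=h_{p+1}^2\Lambda^{-2}\gamma^{m-1-\beta}\quad\text{if }\beta<m .
\]
The ratio $g/\gamma^{\nu_w}$ lies between two positive constants. We claim
that
\begin{equation}\label{asy}
\begin{gathered}
R_w=\gamma^{\mu_w}\big(R^0+O(1/\lambda)\big),\qquad
L_w=g\big(L^0+O(1/\lambda)\big),\\
\tau_w^2=\gamma^{\mu_w}g\big(\tau^0+O(1/\lambda)\big),
\end{gathered}
\end{equation}
where the following numbers are evaluated at $k=\kappa$:
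\[
R^0=c_{d(\alpha)}-c_p,\quad
L^0=\begin{cases}c_{d(m)}-c_{p+1},&\beta=m,\\
c_{d(\beta)}-c_p,&\beta<m,\end{cases}\quad
\tau^0=\begin{cases}h_{d(\alpha)}^2,&\alpha=\beta,\\0,&\alpha<\beta.
\end{cases}
\]

Indeed, $r_w=F_p^{\alpha-1}(\xi_{\alpha-1})$, where
$\xi_{\alpha-1}=c_{d(\alpha)}+O(1/\lambda)$, and $r_*=c_p+O(1/\lambda)$. So
the first formula follows from \eqref{it}. If $\beta=m$, the second formula
is immediate from \eqref{l}. If $\beta<m$, then
$l_w=F_{p+1}\circ F_p^{m-1-\beta}(\xi)$ with $\xi=c_{d(\beta)}+O(1/\lambda)$,
and we use \eqref{diff} and \eqref{it}.

Consider now the product for $\tau_w^2$ given by \eqref{rt}. By \eqref{it},
its factors with $i<\alpha$ give $\gamma^{\alpha-1}(1+O(1/\lambda))$. If
$\beta<m$, its factors with $\beta<i<m$ give
$\gamma^{m-1-\beta}(1+O(1/\lambda))$. Each remaining factor equals
$h_{d(i)}^2\Lambda^{-2}(1+O(1/\lambda))$. For $\alpha=\beta=m$ there are no
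remaining factors, and for $\alpha=\beta<m$ there is exactly one. For
$\alpha<\beta$ there is at least one more, which is $O(\lambda^{-2})$. This
proves \eqref{asy}.

Let $e_n=\cot n\kappa$. Since $5\kappa<\pi$, we have $e_1>e_2>\cdots>e_5$.
At $k=\kappa$ we have $c_{N-n}=-e_n$. By \eqref{tab},
\[
R^0\in\{e_2-e_4,\ e_2-e_5\},\qquad
L^0\in\{e_1-e_2,\ e_1-e_4,\ e_2-e_3,\ e_2-e_5\}.
\]
All these numbers are positive, which gives the first two bounds in
\eqref{RL}. For the third one it suffices to check that $\tau^0<R^0L^0$,
because only finitely many triples $(R^0,L^0,\tau^0)$ occur. This is clear
if $\alpha<\beta$. Let $\alpha=\beta$, and recall that
$\cot\frac x2-\cot x=1/\sin x$. If the marked link has type $4\to2$, then
$\beta=m$ and
\[
L^0=e_1-e_4>R^0=e_2-e_4=\frac1{\sin4\kappa}=\sqrt{\tau^0}.
\]
If it has type $4\to1$, then $\beta<m$ and
\[
L^0=R^0=e_2-e_5>\cot\frac{5\kappa}2-\cot5\kappa=\frac1{\sin5\kappa}
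=\sqrt{\tau^0}.
\]
For the particular word in the statement, $m=2n+2$ and
$\alpha=\beta=n+1$. \qed

\subsection{Bracketing and the gaps.}
We shall enclose the reduced operator between two direct sums of finite
matrices. For periodic graphs, two-sided comparisons with finite matrices
were used to locate gaps in \cite{LP08}, \cite{KS15}. We need a form of the
minimax principle that does not require periodicity.

\begin{lemma}\label{L4}
Let $G^-\le G\le G^+$ be bounded self-adjoint operators on
$\bigoplus_{i\in\Z}\R^2$, where $G^\pm=\bigoplus_iG_i^\pm$. Suppose that for
each $i$ the matrices $G_i^-$ and $G_i^+$ have the same number of negative
eigenvalues and no eigenvalues in $(-\delta,\delta)$, $\delta>0$. Then $G$
is invertible.
\end{lemma}

\noindent\textbf{Proof.} In the $i$-th summand take the positive spectral
subspace of $G_i^-$ and the negative spectral subspace of $G_i^+$. They
intersect trivially, since $G_i^-\le G_i^+$, and their dimensions add up to
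$2$. So every finitely supported $x$ can be written as $x=x_++x_-$ with
$\pm\langle Gx_\pm,x_\pm\rangle\ge\delta\|x_\pm\|^2$. By the parallelogram
identity,
\[
\langle Gx,x_+-x_-\rangle\ge\delta\big(\|x_+\|^2+\|x_-\|^2\big)
\ge\delta\|x\|\,\|x_+-x_-\| .
\]
The vector $x_+-x_-$ is non-zero if $x\ne0$. Thus $\|Gx\|\ge\delta\|x\|$ on
a dense set. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{T3}.} Number the resonant links by
$i\in\Z$. Let $y_i,y_i'$ be the variables at the left and right ends of the
$i$-th one, and let $w(i)$ be the word that follows it. After the two
eliminations we are left with an operator $G$, which is invertible if and
only if $E\notin\sigma(H_\omega)$. By \eqref{J} and \eqref{star} its form is
\begin{equation}\label{G}
\sum_iQ(y_i,y_i')+\sum_i\big(R_{w(i)}y_i'^2-2\tau_{w(i)}y_i'y_{i+1}
+L_{w(i)}y_{i+1}^2\big),
\end{equation}
where $Q$ is the form of the matrix
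\[
Q=\begin{pmatrix}\Lambda+c_N+l_*&-h_N\\-h_N&\Lambda+c_N+r_*\end{pmatrix}.
\]
By \eqref{RL} we have $2|\tau_wyy'|\le\theta(R_wy'^2+L_wy^2)$. Hence
$G^-\le G\le G^+$ with the blocks
\begin{equation}\label{Gpm}
G_i^\pm=Q+(1\pm\theta)\diag\big(L_{w(i-1)},R_{w(i)}\big).
\end{equation}

\emph{Eigenvalues of the blocks.} Denote the lower eigenvalue of $Q$ by
$-\eta$. It is continuous in $k$, and \eqref{res} gives
\begin{equation}\label{eta}
\eta=\cot\frac\varepsilon2-\Lambda+O(1).
\end{equation}
The upper eigenvalue of $Q$ is $\Lambda+O(1)$, so the upper eigenvalues of
$G_i^\pm$ exceed $1$.

Let $0\le L,R\le2C$. The off-diagonal entry of $Q+\diag(L,R)$ has exact
order $\lambda$, while its diagonal entries differ by $O(1)$. So both
squared components of its normalized eigenvectors are
$\frac12+O(1/\lambda)$. We integrate the derivative of the lower eigenvalue
along the path $Q+t\diag(L,R)$, $0\le t\le1$. This shows that the lower
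eigenvalue of $Q+\diag(L,R)$ lies between $-\eta+\frac13(L+R)$ and
$-\eta+L+R$.

Put $m_i=\min\{\nu_{w(i-1)},\mu_{w(i)}\}$. By \eqref{RL} and \eqref{Gpm}
there is a constant $C_1$ such that the lower eigenvalues of both matrices
$G_i^\pm$ belong to
\[
\big[-\eta+C_1^{-1}\gamma^{m_i},\ -\eta+C_1\gamma^{m_i}\big].
\]
Take $\lambda$ so large that $C_1\gamma^{1/2}\le\frac12$. Suppose that
$\eta=\gamma^{n+1/2}$ for an integer $n\ge0$. Then
\begin{equation}\label{sign}
\text{both lower eigenvalues are}\quad
\begin{cases}\ \ge\eta,&\text{if } m_i\le n,\\
\ \le-\eta/2,&\text{if } m_i>n.\end{cases}
\end{equation}
By Lemma \ref{L4} the operator $G$ is invertible for almost every $\omega$.
Hence $E\notin\Sigma$.

\emph{A sequence of points outside $\Sigma$.} By \eqref{eta} we have
$\eta>1$ at $\varepsilon=\varepsilon_0$ and $\eta<0$ at
$\varepsilon=4\varepsilon_0$. Let $\varepsilon_*$ be the first zero of
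$\eta$. On $[\varepsilon_0,\varepsilon_*)$ the function
$\log\eta/\log\gamma$ is continuous. It is negative at $\varepsilon_0$ and
tends to $+\infty$ at $\varepsilon_*$. For $n\ge0$ let $E_n$ be the energy
at which it first takes the value $n+\frac12$. The sequence $E_n$ is
strictly monotone, and $E_n\notin\Sigma$.

\emph{Points of $\Sigma$ between them.} Let $n\ge1$, and let $\omega$ be the
periodic repetition of the particular word $w$ from Lemma \ref{L3}. Then
$m_i=n$ for all $i$. On sequences $(y_i,y_i')$ that do not depend on $i$,
the difference operator $G$ acts as the matrix
\[
G_w=Q+\begin{pmatrix}L_w&-\tau_w\\-\tau_w&R_w\end{pmatrix},
\qquad G_i^-\le G_w\le G_i^+ .
\]
By \eqref{sign} the lower eigenvalue of $G_w$ is negative at $E_{n-1}$ and
positive at $E_n$. So $G_w$ is singular at some $E$ between them. Restoring
the eliminated variables, we obtain a non-zero periodic solution of
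$H_\omega u=Eu$. Thus $E\in\sigma(H_\omega)\subset\Sigma$.

Consequently the points $E_1,E_2,\ldots$ lie in pairwise different gaps of
$\Sigma$. \qed

\subsection{Example.}\label{Ex}
Consider the continuous displacement model. Let $q$ be bounded and
supported in $[0,1-\delta]$, where $0<\delta<1$, and let $q^s=q(\cdot-s)$
for $s\in S\subset[0,\delta]$. Let $E=k^2$, $k>0$. In the coordinates
$(u,u'/k)$ the free transfer matrix over a length $x$ is the rotation
\[
\Phi(x)=I\cos kx+W\sin kx,\qquad
W=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and $M_s=\Phi(-s)M_0\Phi(s)$. Write
\[
M_0=aI+bW+Y,
\]
where $Y$ is symmetric and $\Tr Y=0$. Then $D=2a$ and $Y^2=\rho^2I$, where
$\rho=\sqrt{a^2+b^2-1}$. Since $YW=-WY$, we have $M_s=aI+bW+Y\Phi(2s)$. It
follows that
\[
Z_{ss'}-2=4\big(\rho^2\cos^2k(s-s')-b^2\big),\qquad
Z_{ss'}+2=4\big(a^2-\rho^2\sin^2k(s-s')\big).
\]
Note that $|b|<\rho$ is equivalent to $|a|>1$. Theorem \ref{T1} now gives
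the following.

1) If $S=\{0,\delta\}$, then $k^2\notin\Sigma$ if and only if
\[
|b|<\rho\,|\cos k\delta|\qquad\text{or}\qquad 1<|a|<\rho\,|\sin k\delta| .
\]

2) If $S=[0,\delta]$, then $k^2\notin\Sigma$ if and only if
\[
k\delta<\frac\pi2\qquad\text{and}\qquad |b|<\rho\cos k\delta .
\]

\noindent\textbf{Remark.} For the undisplaced periodic operator the point
$k^2$ lies outside the spectrum exactly when $|b|<\rho$. Thus an interval
of displacements replaces $\rho$ by $\rho\cos k\delta$ in this condition,
and it closes all gaps above $\pi^2/4\delta^2$, whatever the size of $q$.

\end{document}
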